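\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathscr{G}}
\newcommand{\Gp}{\hat{\mathscr{G}}}
\newcommand{\GH}{(G,\mathbb H)}
\newcommand{\GP}{(G,\mathbb P)}
\newcommand{\len}{\ell}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Extending peripheral structures]{Extending peripheral structures:\\ a short proof of Yang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Yang's theorem that an
enlargement of the peripheral structure of a countable relatively
hyperbolic group is again relatively hyperbolic exactly when it is an
almost malnormal family of relatively quasiconvex subgroups. The linear
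isoperimetric inequality is verified directly. The main step is an
induction on the perimeter of a geodesic polygon.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ways in which the peripheral subgroups of a
relatively hyperbolic group can be enlarged. For a hyperbolic group,
Bowditch \cite[Theorem 7.11]{Bow} showed that any finite almost malnormal
family of quasiconvex subgroups may be declared peripheral, improving on
a result of Gersten \cite{Ger}. Osin \cite{Osin2} determined which
subgroups can be adjoined to a given relatively hyperbolic structure.
Yang \cite{Yang} then settled the general case, in which the new
subgroups may absorb the old ones.

We use Yang's terminology. A \textit{peripheral structure} of a countable
group $G$ is a finite indexed family of subgroups. The structure
$\mathbb P=\{P_j\}_{j\in J}$ \textit{extends}
$\mathbb H=\{H_i\}_{i\in I}$ if every $H_i$ lies in some $P_j$. When in
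addition both pairs $\GH$ and $\GP$ are relatively hyperbolic,
$\mathbb P$ is called \textit{parabolically extended} and its members
\textit{parabolically embedded}. We write $P^g=gPg^{-1}$. Our purpose is
to give a simpler proof of the main theorem of \cite{Yang}.

\begin{thm}[{Yang \cite[Theorem 1.1]{Yang}}]\label{main}
Let $\GH$ be relatively hyperbolic and let $\mathbb P$ extend
$\mathbb H$. Then $\GP$ is relatively hyperbolic if and only if the
following hold for every $j\in J$.

(P1). $P_j$ is relatively quasiconvex with respect to $\mathbb H$.

(P2). $P_j^g\cap P_j$ is finite for all $g\in G\setminus P_j$.

(P3). $P_j^g\cap P_k$ is finite for all $g\in G$ and all $k\ne j$.
\end{thm}

\begin{rem}
None of the groups is assumed to be finitely generated, and peripheral
subgroups may be finite.
\end{rem}

Yang's proof adds the subgroups $P_j$ one at a time and checks Farb's
definition. It uses the equivalence of that definition with Osin's, the
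induced peripheral structure of a quasiconvex subgroup, and a theorem on
lifting quasigeodesics. The lifting theorem rests in turn on Olshanskii's
polygon lemma \cite{Ol} and on two fellow traveling lemmas, for whose
proofs the reader is referred to Yang's thesis. Matsuda, Oguni and
Yamagata \cite{MOY} extended the theorem to arbitrary groups and infinite
families; their key lemma again concerns lifts of quasigeodesics. The
cone-off theorem of Kapovich and Rafi \cite[Proposition 2.6]{KR} gives
hyperbolicity of the new relative Cayley graph, but leaves bounded coset
penetration to be proved.

The proof below uses none of these results. It stays within Osin's
definition and treats all the $P_j$ at once. Apart from textbook facts on
hyperbolic spaces, we quote only Theorem \ref{quoted}: the definition
does not depend on the generating set, and relative Cayley graphs are
hyperbolic. Two observations do most of the work. First, a short path
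between two tangent balls of the relative Cayley graph must pass near the
point of tangency, even in a proper metric (Lemma \ref{balls}). This
replaces bounded coset penetration and the fellow traveling lemmas.
Second, a geodesic polygon with a long side, but no two sides running
together for long, has a shortcut near its farthest vertex. By induction
its perimeter is linear in the number of sides (Lemma \ref{polygon}).

The plan of deducing a linear isoperimetric inequality from a perimeter
bound is Osin's \cite[Section 3]{Osin2}, and that is the earlier argument
closest to ours. The bound itself is a variant of Olshanskii's lemma,
which Osin and Yang quote. We do not know of an earlier source for the
proof of it given here, or for Lemma \ref{balls}. Other borrowed
arguments are credited where they occur.

The paper is organized as follows. Section 2 recalls the definitions and
proves the lemma on tangent balls. Section 3 proves Theorem \ref{main},
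necessity first, and ends with the proof of the perimeter bound.

\section{Preliminaries}

\subsection{Relative Cayley graphs and cliques}
Let $X\subset G\setminus\{1\}$ be a \textit{relative generating set} for
$\GH$, which means that the natural map from
$F=F(X)*(\ast_{i\in I}H_i)$ to $G$ is onto. Put
$\mathcal H=\bigsqcup_{i}(H_i\setminus\{1\})$. The \textit{relative
Cayley graph} $\G$ is the Cayley graph of $G$ over the alphabet
$X^{\pm1}\sqcup\mathcal H$, where $X^{-1}$ consists of formal inverses.
Its metric is denoted by $d$. A path $p$ is an edge path, possibly
trivial, with origin $p_-$, terminus $p_+$ and length $\len(p)$.
Distances to a path are measured to its vertex set, and $[a,b]$ denotes
a geodesic from $a$ to $b$.

An \textit{$\mathbb H$-coset} is a left coset $gH_i$ together with its
index $i$; thus cosets with different indices are distinct. The
\textit{clique} of this coset consists of its elements and all edges
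between them labeled by letters of $H_i$. An edge labeled by a letter of
$X$ forms, with its inverse and its endpoints, a clique of its own. Every
edge lies in exactly one clique, and cliques have diameter at most $1$.

\subsection{Relatively hyperbolic groups}

\begin{defn}[Osin \cite{Osin}]\label{RH}
The pair $\GH$ is \textit{relatively hyperbolic} if there are a finite
relative generating set $X$, a finite set $\mathcal R$ of words
representing $1$ in $G$, and a constant $K$ with the following property.
Every word of length $n$ over $X^{\pm1}\sqcup\mathcal H$ that represents
$1$ in $G$ is equal in $F$ to a product of at most $Kn$ conjugates of
elements of $\mathcal R^{\pm1}$.
\end{defn}

\begin{thm}[{\cite[Theorem 2.34 and Corollary 2.54]{Osin}}]\label{quoted}
If $\GH$ is relatively hyperbolic, then for every finite relative
generating set $X$ there are $\mathcal R$ and $K$ as in Definition
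\ref{RH}, and the graph $\G$ is hyperbolic.
\end{thm}

From now on $\GH$ is relatively hyperbolic, and $X,\mathcal R,K$ are
fixed. We use hyperbolicity through three standard facts
\cite[III.H.1]{BH}, the first two of which hold for a suitable integer
$\delta\ge1$.

\begin{enumerate}
\item[(H1)] Each vertex on a side of a geodesic quadrilateral is within
$\delta$ of one of the other three sides.
\item[(H2)] For all vertices $a,b,o,v$,
\[
d(a,b)+d(o,v)\le\max\{d(a,v)+d(o,b),\ d(b,v)+d(o,a)\}+\delta .
\]
\item[(H3)] (Morse lemma.) For each $\lambda\ge1$ there is an integer $M$
with the following property. If vertices $x_0,\dots,x_m$ satisfy
$|k-l|/\lambda\le d(x_k,x_l)\le\lambda|k-l|$ for all $k,l$, then each
vertex of any geodesic $[x_0,x_m]$ is within $M$ of some $x_k$.
\end{enumerate}

Let $\Omega$ be the finite set of letters occurring in
$\mathcal R^{\pm1}$. Choose $\kappa\ge1$ at least $K$ times the length of
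every word in $\mathcal R$. The next lemma is a variant of
\cite[Lemma 2.27]{Osin}. We prove it by counting rather than by diagrams,
in the homological spirit of \cite{GM,MP}.

\begin{lem}\label{red}
Color an arbitrary set of cliques red. Let $c=r_1s_1\cdots r_ks_k$ be a
cycle in $\G$, where the paths $r_t$ have only red edges and the paths
$s_t$ have none. Then $(r_1)_+$ is joined to some $(r_t)_-$ by a red path
of length at most $\kappa\len(c)$ with labels in $\Omega$.
\end{lem}

\begin{proof}
For a path $p$, let $\partial p\in\mathbb ZG$ be the sum of $e_+-e_-$
over its red edges $e$. This sum is unchanged if a subpath inside one
clique is replaced by another path in that clique with the same
endpoints. Hence it depends only on $p_-$ and on the image in $F$ of the
label of $p$. Write the label of $c$ as a product of $m\le K\len(c)$
conjugates of relators. The contributions of the conjugating paths
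cancel, so
\[
\sum_{t=1}^k\bigl((r_t)_+-(r_t)_-\bigr)=\partial c
=\partial c_1+\dots+\partial c_m
\]
for some cycles $c_l$ labeled by words in $\mathcal R^{\pm1}$. Let $Z$ be
the set of vertices that can be reached from $(r_1)_+$ along red edges of
the cycles $c_l^{\pm1}$. On the right, the coefficients of the elements
of $Z$ add up to zero. As $(r_1)_+\in Z$, some $(r_t)_-$ must lie in $Z$
too. The length bound holds because the $c_l$ have at most
$\kappa\len(c)$ edges in total.
\end{proof}

Taking a single red clique and $k=1$ gives the case of Osin's lemma that
we need.

\begin{cor}\label{isolated}
Suppose an edge of a cycle $c$ is labeled by $h\in H_i$, and no other
edge of $c$ lies in its clique. Then $h$ is a product of at most
$\kappa\len(c)$ letters of $\Omega$ that belong to $H_i$.
\end{cor}

\subsection{Proper metrics and relative quasiconvexity}
Since $G$ is countable, it has a left invariant metric $\rho$ whose balls
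$B_\varepsilon=\{g:\rho(1,g)\le\varepsilon\}$ are finite. We fix any such
metric. The closed $\varepsilon$-neighborhood of a set $C\subset G$ with
respect to $\rho$ is then $CB_\varepsilon$.

\begin{defn}[Osin \cite{Osin}, Hruska \cite{Hru}]
A subgroup $P$ is \textit{relatively quasiconvex} with respect to
$\mathbb H$ if, for some $\sigma$, every geodesic of $\G$ with endpoints
in $P$ has all its vertices in $PB_\sigma$.
\end{defn}

The following lemma turns estimates in $d$ into estimates in $\rho$. The
distance count in its proof has a precursor in \cite[Lemma 3.1]{Osin2}.

\begin{lem}[Tangent balls]\label{balls}
There is a constant $\mu$ with the following property. Let $v$ be a
vertex of a geodesic $[a,b]$ in $\G$, and let $q$ be any path with
$d(a,q_-)\le d(a,v)$ and $d(b,q_+)\le d(b,v)$. Then
\[
\rho(v,q)\le\mu\bigl(d(a,b)+\len(q)\bigr).
\]
\end{lem}

\begin{proof}
Color a clique red if it has a vertex at distance less than $d(a,v)$ from
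$a$. Then every edge of $r_1=[q_-,a][a,v]$ is red. Every edge of
$s_1=[v,b][b,q_+]$ has an endpoint at distance less than $d(b,v)$ from
$b$, hence more than $d(a,v)$ from $a$, and so is not red. Apply Lemma
\ref{red} to the cycle $r_1s_1q^{-1}$, cutting $q^{-1}$ into red and
non-red pieces. All the vertices $(r_t)_-$ lie on $q$. So $v$ is joined
to $q$ by at most $\kappa(2d(a,b)+\len(q))$ edges with labels in
$\Omega$. It suffices to take $\mu\ge2\kappa\rho(1,\omega)$ for all
$\omega\in\Omega$.
\end{proof}

\section{Characterization of parabolically extended structures}

Let $\mathbb P$ extend $\mathbb H$, and for each $i$ fix an index $j(i)$
with $H_i\subset P_{j(i)}$. The set $X$ is also a relative generating set
for $\GP$. Let $\hat F$ and $\Gp$ be the corresponding free product and
relative Cayley graph. Reading letters of $H_i$ as letters of $P_{j(i)}$
defines a homomorphism $\phi\colon F\to\hat F$ compatible with the maps
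to $G$, and turns paths of $\G$ into paths of $\Gp$. The letter $d$
always denotes the metric of $\G$.

The stabilizer of the coset $gP_j$ is $P_j^g$. Thus (P2) and (P3)
together say:
\begin{enumerate}
\item[(M)] The common stabilizer of two distinct $\mathbb P$-cosets is
finite.
\end{enumerate}

\subsection{Parabolically embedded subgroups}
We begin with necessity. Here (M) is due to Osin
\cite[Proposition 2.36]{Osin}, and cutting a geodesic at its visits to
$P_j$ is as in \cite[Section 3.1]{Yang}.

\begin{prop}\label{necessity}
If $\GP$ is relatively hyperbolic, then (M) and (P1) hold.
\end{prop}

\begin{proof}
Corollary \ref{isolated} applies in $\Gp$, with a finite set $\hat\Omega$
and a constant $\hat\kappa\ge1$.

\textit{Proof of (M).} Let $s$ be a shortest path in $\Gp$ from a coset
$C$ to a coset $C'\ne C$. After a translation, $s_-=1$. No edge of $s$
lies in the clique of $C$. If $h\ne1$ stabilizes both cosets, there is a
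cycle $e\,(hs)\,e's^{-1}$, where $e$ is the edge from $1$ to $h$ in the
clique of $C$, and $e'$ is an edge in the clique of $C'$. By Corollary
\ref{isolated} applied to $e$, the element $h$ is a product of at most
$\hat\kappa(2\len(s)+2)$ letters of $\hat\Omega$. There are only finitely
many such products.

\textit{Proof of (P1).} Let $P=P_j$. Choose $\lambda\ge2\hat\kappa$ so
that $1$ is joined to each element of $\hat\Omega$ by a path in $\G$ of
length at most $\lambda$ with vertices in $B_\lambda$. A \textit{chain}
is a sequence in $P$ whose consecutive terms are adjacent in $\G$ or
differ by right multiplication by an element of $\hat\Omega$.

Given $x,y\in P$, cut a geodesic $[x,y]$ of $\G$ at all its vertices in
$P$. A piece of length one is a step of a chain. A longer piece $s$ has
no edge in the clique of $P$. Closing it up by an edge of that clique and
applying Corollary \ref{isolated}, we join its endpoints by a chain with
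at most $\hat\kappa(\len(s)+1)\le\lambda\len(s)$ steps. Hence any
$x,y\in P$ are joined by a chain with at most $\lambda d(x,y)$ steps.
This has two consequences.
\begin{enumerate}
\item[(a)] Any $x,y\in P$ are joined in $\G$ by a path of length at most
$\lambda^2d(x,y)$ with vertices in $PB_\lambda$.
\item[(b)] Shortest chains satisfy the hypothesis of (H3). So every
vertex $a$ of a geodesic with endpoints in $P$ has $d(a,P)\le M$.
\end{enumerate}

Now let $v$ be a vertex of such a geodesic. Move $M$ steps from $v$ along
it in each direction, stopping early at an endpoint, to reach vertices
$a$ and $b$. By (b) there are $x,y\in P$ with $d(a,x)\le d(a,v)$ and
$d(b,y)\le d(b,v)$. Then $d(x,y)\le4M$. Lemma \ref{balls}, applied to the
path given by (a), shows that
$\rho(v,P)\le\lambda+\mu(2M+4\lambda^2M)$.
\end{proof}

\subsection{Malnormal families of quasiconvex subgroups}
In this subsection we assume (M) and (P1), and let $\sigma$ be a
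quasiconvexity constant for all the $P_j$. The first lemma is standard;
compare \cite[Proposition 9.4]{Hru}. The second uses Short's argument
\cite{Short}, as in \cite[Section 2.3]{Yang}.

\begin{lem}\label{intersect}
For each $\varepsilon\ge0$ there is a finite set
$T_\varepsilon\subset G$ such that $x^{-1}y\in T_\varepsilon$ whenever
$C,C'$ are distinct $\mathbb P$-cosets and
$x,y\in CB_\varepsilon\cap C'B_\varepsilon$.
\end{lem}

\begin{proof}
After a translation, $x=1$. Then $C$ and $C'$ are among the finitely many
cosets meeting $B_\varepsilon$. So $y$ lies in one of finitely many sets
$Cb\cap C'b'$ with $b,b'\in B_\varepsilon$. Each of these is finite by
(M), since $zy^{-1}$ stabilizes $C$ and $C'$ for any two of its elements
$y,z$.
\end{proof}

\begin{lem}\label{generate}
For each $j$ there is a finite set $Y_j\subset P_j\setminus\{1\}$ such
that every $g\in P_j$ is a product of at most $d(1,g)$ elements of
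$Y_j\cup\bigcup_{j(i)=j}H_i$.
\end{lem}

\begin{proof}
Let $1=g_0,\dots,g_n=g$ be the vertices of a geodesic in $\G$, and let
$z_k\in P_j$ be $\rho$-nearest to $g_k$. Then $\rho(g_k,z_k)\le\sigma$,
and $g$ is the product of the elements $z_{k-1}^{-1}z_k$. View the $k$-th
edge in $\Gp$. If it lies in the clique of $P_j$, then
$z_{k-1}^{-1}z_k=g_{k-1}^{-1}g_k$ belongs to some $H_i$ with $j(i)=j$.
Otherwise it has a label in $X^{\pm1}$ or lies in the clique of another
coset, and Lemma \ref{intersect} gives
$g_{k-1}^{-1}g_k\in X^{\pm1}\cup T_\sigma$. So we may let $Y_j$ consist
of the nontrivial elements of
$P_j\cap B_\sigma(X^{\pm1}\cup T_\sigma)B_\sigma$.
\end{proof}

\begin{defn}
Let $N\ge2\delta+2$ be an integer. Two geodesics in $\G$ are
\textit{$N$-separated} if every subpath of length $N$ of either one has a
vertex at $d$-distance greater than $\delta$ from the other.
\end{defn}

This property passes to subpaths. Since $N\ge2\delta+2$, a geodesic of
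length at most one is $N$-separated from every geodesic.

\begin{lem}\label{separated}
There is $N$ such that geodesics $p,p'$ of $\G$ are $N$-separated
whenever $p_\pm\in C$ and $p'_\pm\in C'$ for distinct $\mathbb P$-cosets
$C,C'$.
\end{lem}

\begin{proof}
Put $\varepsilon=\sigma+6\delta\mu$ and $N=|T_\varepsilon|+2\delta+2$. By
symmetry it is enough to exclude a subpath of $p$ of length $N$ with all
vertices within $\delta$ of $p'$. Let $v$ be the midpoint of a segment
$[a,b]$ of length $2\delta$ in such a subpath. Choose vertices of $p'$
within $\delta$ of $a$ and $b$, and let $q$ join them along $p'$, so that
$\len(q)\le4\delta$. Lemma \ref{balls} gives $\rho(v,p')\le6\delta\mu$,
and then $v\in CB_\varepsilon\cap C'B_\varepsilon$ by (P1). There are
$N+1-2\delta>|T_\varepsilon|$ such vertices $v$, contradicting Lemma
\ref{intersect}.
\end{proof}

\subsection{The isoperimetric inequality}
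The remaining ingredient holds in any graph satisfying (H1) and (H2). It
is proved in Subsection \ref{polyproof}.

\begin{lem}\label{polygon}
A cycle made of $n$ pairwise $N$-separated geodesics has length at most
$L^2n$, where $L=26N$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{necessity}. Assume (P1)--(P3), and take
$Y_j$, $N$ and $L$ from Lemmas \ref{generate}, \ref{separated} and
\ref{polygon}. For each $y\in Y_j$ choose a word $W_y$ over
$X^{\pm1}\sqcup\mathcal H$ representing $y$ in $G$, and let $m\ge1$ bound
the lengths of these words. Reading $y$ as a letter of $P_j$, set
\[
\hat{\mathcal R}=\phi(\mathcal R)\cup
\{\,y^{-1}\phi(W_y): j\in J,\ y\in Y_j\,\}.
\]
This is a finite set of words representing $1$ in $G$. Let $W$ be the
label of a cycle $c$ of length $n$ in $\Gp$. Let $\Area(W)$ be the least
number of conjugates of elements of $\hat{\mathcal R}^{\pm1}$ with
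product $W$ in $\hat F$, or $\infty$ if there is no such product. We show
by induction on $n$ that
\[
\Area(W)\le(1+Km)L^2n,
\]
which verifies Definition \ref{RH} for $\GP$.

\textit{Case 1. Two edges of $c$ lie in the clique of the same coset
$gP_j$.} We split $W$ as in \cite{Osin2}. After a cyclic shift,
$W=sUtV$, where $s,t$ are letters of $P_j$ and the word $U$ represents an
element $u\in P_j$. In $\hat F$ we have
\[
W=s\,(Uu^{-1})\,s^{-1}\cdot(sut)V.
\]
Regard $u^{-1}$ and $sut$ as single letters of $P_j$, omitted if trivial.
The words $Uu^{-1}$ and $(sut)V$ represent $1$ in $G$. Each is shorter
than $W$, and their lengths add up to at most $n$. The bound follows by
induction.

\textit{Case 2. No two edges of $c$ lie in the clique of the same coset.}
Replace each edge of $c$ by a geodesic of $\G$ with the same endpoints.
Edges labeled in $X^{\pm1}$ give geodesics of length one, so by Lemma
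\ref{separated} all $n$ geodesics are pairwise $N$-separated. By Lemma
\ref{polygon} their total length is at most $L^2n$. Lemma \ref{generate}
therefore rewrites $W$, without changing it in $\hat F$, as a product of
at most $L^2n$ letters from $X^{\pm1}$, $\phi(\mathcal H)$ and the sets
$Y_j$. Replace each letter $y\in Y_j$ by $\phi(W_y)$, at the cost of one
relator each. The result is $\phi(W')$, where $W'$ is a word over
$X^{\pm1}\sqcup\mathcal H$ of length at most $mL^2n$ that represents $1$
in $G$. In $F$, the word $W'$ is a product of at most $KmL^2n$ conjugates
of elements of $\mathcal R^{\pm1}$. Applying $\phi$ gives
$\Area(W)\le L^2n+KmL^2n$.
\end{proof}

\subsection{Proof of Lemma \ref{polygon}}\label{polyproof}
We first check that two separated geodesics joined by a shortest bridge
form a nearly geodesic path.

\begin{lem}\label{bridge}
Let $\pi=pqp'$ be a path in which $p,p'$ are $N$-separated geodesics and
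$\len(q)=d(p,p')$. Then $d(\pi_-,\pi_+)\ge\len(\pi)-12N$.
\end{lem}

\begin{proof}
Write $p=[a,u]$, $q=[u,w]$ and $p'=[w,b]$. We claim that
$d(u,[a,b])\le3N$. This is clear if $\len(p)\le2N$. Otherwise, by
separation, $p$ has a vertex $x$ with $N\le d(x,u)\le2N$ and
$d(x,p')>\delta$. For every vertex $y$ of $q$ we have $d(u,y)\le d(x,y)$,
because $q$ is a shortest path from $p$ to $p'$. Hence
$2d(x,y)\ge d(x,u)>2\delta$, and so $d(x,q)>\delta$ as well. By (H1), $x$
is within $\delta$ of $[a,b]$, which proves the claim. It follows that
\[
d(a,b)\ge\len(p)+d(u,b)-6N.
\]
The same inequality for the path $(p')^{-1}q^{-1}$, with the trivial path
at $u$ as its third part, reads $d(b,u)\ge\len(p')+\len(q)-6N$. Combining
the two proves the lemma.
\end{proof}

Looking for a shortcut at the farthest vertex of a cycle is a classical
way to obtain Dehn's algorithm in hyperbolic groups; see \cite{ABC}. We
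combine it with a weight that every shortcut decreases.

\begin{proof}[Proof of Lemma \ref{polygon}]
Call a cycle $c=p_1\cdots p_n$ of pairwise $N$-separated geodesics a
\textit{polygon}, with \textit{sides} $p_k$ and \textit{weight}
\[
\theta(c)=\sum_{k=1}^n\min\{\len(p_k),L\}\le Ln.
\]
We prove $\len(c)\le L\,\theta(c)$ for polygons with any number of sides,
by induction on $\len(c)$. If no side is longer than $L$, then
$\len(c)=\theta(c)$ and we are done. Otherwise $\len(c)>2L$, since a
geodesic side is at most half of the cycle.

Fix a vertex $o$, and let $v$ be farthest from $o$ among all vertices of
the edge path $c$. Let $\pi$ be the subpath of length $L$ with midpoint
$v$, reading $c$ cyclically. By (H2) and the choice of $v$,
\begin{equation}\label{far}
d(\pi_-,\pi_+)\le L/2+\delta<L-12N.
\end{equation}
In particular $\pi$ is not contained in a side. So $\pi=pqp'$, where $p$
is a terminal segment of a side, $p'$ is an initial segment of a side,
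and $q$ is a possibly empty concatenation of whole sides. The sides
containing $p$ and $p'$ are different: otherwise $c$ would consist of
that side and $q$, giving $\len(c)\le2\len(q)\le2L$. Thus $p$ and $p'$
are $N$-separated.

By \eqref{far} and Lemma \ref{bridge}, some geodesic $q'$ from a vertex
of $p$ to a vertex of $p'$ is shorter than $q$. Replace the part of $\pi$
between these two vertices by $q'$, and count each edge of $q'$ as a
side. The resulting cycle $c'$ is a polygon, because its sides are single
edges or subpaths of distinct sides of $c$. Clearly
$\len(c)-L\le\len(c')<\len(c)$. The sides in $q$ have length at most $L$,
so they contributed exactly $\len(q)$ to the weight. Hence
\[
\theta(c')\le\theta(c)-\len(q)+\len(q')\le\theta(c)-1.
\]
By induction, $\len(c)\le\len(c')+L\le L\,\theta(c')+L\le L\,\theta(c)$.
\end{proof}

\end{document}
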